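# Globalizing upper timelike curvature bounds: all curvatures, no compactness, and a light-cone criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beran, Napper and Rott globalized upper timelike curvature bounds in Lorentzian pre-length spaces, assuming that maximizers exist, are unique and vary continuously. Erös and Gieger derived these assumptions from future one-connectedness, for bounds $K\ge0$ in globally hyperbolic spaces. We prove a Cartan–Hadamard theorem and a globalization theorem for every $K\in\mathbb R$, in order-complete spaces that need not be locally compact. We also show that only arbitrarily short geodesics need to be unique. A regular globally hyperbolic Lorentzian length space with a local upper bound satisfies it globally if and only if $J(x,y)\setminus\{x,y\}$ is connected for all null-related $x,y$.

## 1. Introduction

### Setting

Let $(X,d,\ll,\le,\tau)$ be a Lorentzian pre-length space [KS]. Fix $K\in\mathbb R$ and let $\mathbb L^2(K)$ be the simply connected model plane. Put $D=\pi/\sqrt{-K}$ if $K<0$, and $D=\infty$ otherwise.

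A *maximizer* is a causal curve whose $\tau$-length $L_\tau$ equals the time separation of its endpoints. As in [BNR], an open set $U$ is a *comparison neighbourhood* if:

1. $(U\times U)\cap\{\tau<D\}$ is open, and $\tau$ is continuous on it;
2. any $x,y\in U$ with $0<\tau(x,y)<D$ are joined by a maximizer in $U$;
3. $\tau(p,q)\ge\tau(\bar p,\bar q)$ whenever $p,q$ lie on a timelike triangle in $U$ with sides shorter than $D$, where $\bar p,\bar q\in\mathbb L^2(K)$ are the comparison points.

The space is *locally CBA($K$)* if such sets cover it, and *globally CBA($K$)* if $X$ itself is one. The local condition becomes weaker as $K$ decreases. The case $K<0$ corresponds to positive upper bounds in metric geometry.

Throughout we assume the local hypotheses of [BNR]:

**(S)** $X$ is locally CBA($K$), strongly causal, regular, and non-timelike locally isolating.

We take strong causality to include irreflexivity of $\ll$. *Regular* means that maximizers between timelike related points are timelike. The last condition means that every neighbourhood of any point $p$ contains points $p^-\ll p\ll p^+$.

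A *timelike curve* is a continuous curve $c$ with $c(s)\ll c(s')$ for $s<s'$. A *timelike homotopy* is a homotopy through such curves with fixed endpoints. A *local geodesic* of length $L=L(\gamma)>0$ is a continuous curve $\gamma:[0,L]\to X$ such that $\tau(\gamma(r),\gamma(r'))=r'-r$ for all sufficiently close $r<r'$.

### Previous results

**Patchwork Theorem** (Beran–Napper–Rott [BNR, Theorem 4.5]). *Assume (S), and assume conditions 1 and 2 for $U=X$. Suppose that maximizers between pairs with $0<\tau<D$ are unique and, parametrized with constant speed, depend continuously on their endpoints. Then $X$ is globally CBA($K$).*

The strongest later result I know is due to Erös and Gieger [EG, Theorem 4.8, Corollary 4.9]. It extends the smooth Lorentzian Cartan–Hadamard theorem [BEE, Chapter 11]. They consider regular globally hyperbolic Lorentzian length spaces, and slightly more general globally hyperbolic pre-length spaces. They assume *future one-connectedness*: any two timelike curves with the same endpoints are timelike homotopic. Under a local concavity condition implied by CBA(0), they prove existence, uniqueness and continuity of geodesics. They deduce globalization for $K\ge0$.

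For arbitrary $K$, Grant, Kunzinger, Ohanyan, Schinnerl and Steinbauer [GKOSS, Theorem 4.1] prove local uniqueness of geodesics shorter than $D$. Their existence result for nearby geodesics assumes CBA(0).

### New results

We replace global hyperbolicity by two conditions.

**(C)** If $x\le y$ and $\tau(x,y)<D$, then every $\le$-monotone sequence in $J(x,y)$ converges to a point of $J(x,y)$.

**(R)** Every point has a neighbourhood $W$ in which the following statement and its time-dual hold. Suppose $a_n\ll p_n\ll q_n$ lie on a maximizer in $W$, that $a_n\to a$ and $p_n\to p$ with $a\ll p$ in $W$, and that $\tau(p_n,q_n)\to0$. Then $q_n\to p$.

Condition (C) is a version of the forward and backward completeness of [B+]. Condition (R) is a sequential form of regularity, and it is automatic in locally compact spaces (Lemma 2.3). Both hold in the globally hyperbolic case. Both also hold in many spaces that are not locally compact (Section 8).

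**Theorem 1.** *Let $K\in\mathbb R$ and assume (S), (C) and (R). If $0<\tau(x,y)<D$, then each timelike homotopy class of curves from $x$ to $y$ contains exactly one local geodesic. No curve in the class is longer.*

For globalization we also need the following condition, which every globally CBA($K$) space satisfies.

**(I)** The set $\{\tau<D\}$ is open. If $0<\tau(x,y)<D$, then $\tau(x,y)$ is the supremum of the lengths of causal curves from $x$ to $y$.

**Theorem 2.** *Let $K\in\mathbb R$ and assume (S), (C), (R) and (I). The following are equivalent.*

- **(a)** *$X$ is globally CBA($K$).*
- **(b)** *Each pair with $0<\tau<D$ is joined by exactly one local geodesic.*
- **(c)** *Any two timelike curves joining a pair with $\tau<D$ are timelike homotopic.*
- **(d)** *For some $\varepsilon>0$, no pair with $\tau<D$ is joined by two distinct local geodesics that are both shorter than $\varepsilon$.*

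**Theorem 3.** *Let $K\in\mathbb R$, and let $X$ be a regular, globally hyperbolic Lorentzian length space that is locally CBA($K$). Then Theorem 2 applies, and (a)–(d) are also equivalent to each of the following.*

- **(e)** *For some $\varepsilon>0$, maximizers between pairs with $0<\tau<\varepsilon$ are unique.*
- **(f)** *For some $\varepsilon>0$, the diamond $I(x,y)$ is simply connected whenever $0<\tau(x,y)<\varepsilon$.*
- **(g)** *$J(x,y)\setminus\{x,y\}$ is connected whenever $x\le y$, $x\ne y$ and $\tau(x,y)=0$.*

These theorems go beyond the globalization result of [EG] in three ways.

- They cover $K<0$, where concavity fails already in the model plane.
- Theorems 1 and 2 use no local compactness.
- The criteria (d)–(g) are, to my knowledge, new even for $K=0$. The metric analogue of (e)$\Rightarrow$(a) is false, as the circle shows.

In Theorem 2, the existence, uniqueness and continuity of maximizers and the continuity of $\tau$ are conclusions. In the Patchwork Theorem they are hypotheses. We use that theorem once, after establishing them.

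The path-lifting scheme follows Alexander–Bishop [AB] and [EG]. The main new tool is a variant of Birkhoff's polygon straightening in which *vertices move only to the future* (Section 4). A discrete Jacobi inequality bounds their total displacement, and (C) then gives convergence.

## 2. Local geometry

Let $\operatorname{sn}$ solve $\operatorname{sn}''=K\operatorname{sn}$ with $\operatorname{sn}0=0$ and $\operatorname{sn}'0=1$. Put $\operatorname{md}r=\int_0^r\operatorname{sn}$.

Consider a model triangle $\bar a\ll\bar p\ll\bar b$ with sides $\ell_1=\tau(\bar a,\bar p)$, $\ell_2=\tau(\bar p,\bar b)$ and $\ell_3=\tau(\bar a,\bar b)<D$. Let $\varphi,\tilde\theta,\psi$ be its hyperbolic angles at $\bar a,\bar p,\bar b$. The laws of cosines [BS, Lemma 2.4] and the resulting law of sines are

$$\operatorname{md}\ell_3=\operatorname{md}(\ell_1+\ell_2)+\operatorname{sn}\ell_1\operatorname{sn}\ell_2\,(\cosh\tilde\theta-1),\tag{2.1}$$

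$$\operatorname{md}\ell_2=\operatorname{md}(\ell_3-\ell_1)-\operatorname{sn}\ell_1\operatorname{sn}\ell_3\,(\cosh\varphi-1),\tag{2.2}$$

$$\frac{\sinh\varphi}{\operatorname{sn}\ell_2}=\frac{\sinh\psi}{\operatorname{sn}\ell_1}=\frac{\sinh\tilde\theta}{\operatorname{sn}\ell_3}.\tag{2.3}$$

Conversely, take points at distances $\ell_1<\ell_3<D$ from $\bar a$ on future rays that meet at angle $\varphi$. They are timelike related if the right side of (2.2) is positive.

A *chart* is a causally convex comparison neighbourhood on which $\tau<D$. Finite intersections of chronological diamonds are causally convex, so by (S) the charts form a base of the topology. We parametrize timelike maximizers by $\tau$-arclength.

**Lemma 2.1.** *Let $a\ll b$ lie in a chart, let $\sigma:[0,\ell]\to X$ be a maximizer from $a$ to $b$, and let $0<r<\ell$. Suppose $a_n\to a$, $b_n\to b$, and*
$$\liminf\tau(a_n,z_n)\ge r,\qquad\liminf\tau(z_n,b_n)\ge\ell-r.$$
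*Then $z_n\to\sigma(r)$.*

*Proof.* Let $\sigma_n$ be a maximizer from $a_n$ to $b_n$, and let $\eta>0$ be small. The side lengths of the triangle $a_nz_nb_n$ tend to the degenerate triple $(r,\ell-r,\ell)$. By comparison, $\sigma_n(r-\eta)\ll z_n\ll\sigma_n(r+\eta)$ for large $n$. The same argument applies to the points $\sigma(r\pm2\eta)$. Hence
$$\sigma(r-2\eta)\ll\sigma_n(r-\eta)\ll z_n\ll\sigma_n(r+\eta)\ll\sigma(r+2\eta).$$
So $z_n$ eventually lies in every causally convex neighbourhood of $\sigma(r)$. ∎

In particular, the maximizer between $a\ll b$ in a chart is unique, as shown in [BNR, Theorem 4.7]. We denote it by $[a,b]$. It contains every $p\in I(a,b)$ with $\tau(a,p)+\tau(p,b)=\tau(a,b)$. It depends continuously on $(a,b)$ in the uniform topology: use Lemma 2.1 at interior parameters and causal convexity near the ends.

For $a\ll p\ll b$ in a chart, let $\tilde\theta(a,p,b)$ be the comparison angle at $p$. By comparison and (2.1), this angle does not decrease when $a$ and $b$ slide towards $p$ along $[a,p]$ and $[p,b]$. Its limit is the *turning angle* $\theta(a,p,b)\in[0,\infty]$. Thus $\tilde\theta\le\theta$, and $\theta=0$ exactly when $p\in[a,b]$.

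It follows that **a local geodesic with endpoints in one chart is the maximizer between them** (also observed in [EG]). Indeed, it stays in the chart and is a finite concatenation of maximizers with zero turning angles. These can be merged one at a time.

The next lemma is a form of the triangle inequality for angles; compare [BS].

**Lemma 2.2.** *Let $a\ll p\ll b$ and $p\ll b'$ lie in a chart. Suppose $b$ and $b'$ are timelike related, in either order. Let $\omega$ be the comparison angle at $p$ of the triangle with vertices $p,b,b'$. Then*
$$\theta(a,p,b')\le\theta(a,p,b)+\omega.$$
*The time-dual statement also holds.*

*Proof.* Suppose not, and put $\theta=\theta(a,p,b)$. Choose $\theta'<\theta(a,p,b')$ and $\omega'>\omega$ with $\theta'-\omega'>\theta$.

In the Minkowski plane write $e(\chi)=(\cosh\chi,\sinh\chi)$. Take the line through $-e(0)$ with direction $e(\chi)$, where $0<\chi<\theta'-\omega'$. It passes first through a point $t\,e(\theta')$ and then through a point $u\,e(\theta'-\omega')$, with $0<t<u$. Therefore
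$$\sqrt{1+t^2+2t\cosh\theta'}+\sqrt{t^2+u^2-2tu\cosh\omega'}=\sqrt{1+u^2+2u\cosh(\theta'-\omega')},$$
and both terms on the left are positive.

Take $a_\epsilon\in[a,p]$, $b'_\epsilon\in[p,b']$ and $b_\epsilon\in[p,b]$ at time separations $\epsilon$, $\epsilon t$ and $\epsilon u$ from $p$. Let $\epsilon\to0$. By (2.1), $\liminf\tau(a_\epsilon,b'_\epsilon)/\epsilon$ is at least the first term on the left. By comparison and (2.2), $\liminf\tau(b'_\epsilon,b_\epsilon)/\epsilon$ is at least the second. On the other hand,
$$\tau(a_\epsilon,b_\epsilon)/\epsilon\to\sqrt{1+u^2+2u\cosh\theta},$$
which is smaller than their sum. This contradicts the reverse triangle inequality. ∎

**Lemma 2.3.** *If $X$ is locally compact, then (R) holds.*

*Proof.* Let $W$ have compact closure inside a chart. Suppose a subsequence of $q_n$ converges to $q$. Then $\tau(a,q)=\tau(a,p)>0$, so $[a_n,q_n]\to[a,q]$ uniformly along it. The parameter of $p_n$ on $[a_n,q_n]$ tends to $\tau(a,q)$. Hence $p=q$. The dual statement is proved in the same way. ∎

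## 3. Local geodesics are locally longest

Let $\mathcal G$ be the space of local geodesics of length less than $D$. Give it the topology of uniform convergence after linear reparametrization on $[0,1]$. Length is continuous on $\mathcal G$, because short pieces are maximizers in charts. Let $E:\mathcal G\to X\times X$ be the endpoint map.

A partition $0=t_0<\dots<t_N=L(\gamma)$ with $N\ge3$ is *fine* for $\gamma$ if each $\gamma([t_{i-1},t_{i+1}])$ lies in a chart $U_i$. We write $p_i=\gamma(t_i)$.

**Lemma 3.1.** *Let $\gamma\in\mathcal G$, with a fine partition. If $p_{i-1}\ll z_i\ll p_i$ for $1\le i\le N$, then*
$$\tau(p_0,z_1)+\sum_{i=1}^{N-1}\tau(z_i,z_{i+1})+\tau(z_N,p_N)\le L(\gamma).$$
*Equality forces every $z_i$ to lie on $\gamma$.*

*Proof.* Mark points $\bar p_i$ at the parameters $t_i$ on a model segment of length $L(\gamma)$. Erect comparison triangles $\bar p_{i-1}\bar z_i\bar p_i$, all on the same side of the segment.

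Let $\psi_i$ and $\varphi_{i+1}$ be the angles at $\bar p_i$ of the two triangles that meet there. The turning angle of $\bar z_i\bar p_i\bar z_{i+1}$ is $\psi_i+\varphi_{i+1}$. Since $\theta(p_{i-1},p_i,p_{i+1})=0$, Lemma 2.2 and its dual give
$$\tilde\theta(z_i,p_i,z_{i+1})\le\theta(z_i,p_i,z_{i+1})\le\psi_i+\varphi_{i+1}.$$
By (2.1), $\tau(z_i,z_{i+1})\le\tau(\bar z_i,\bar z_{i+1})$.

Since $L(\gamma)<D$, the model segment is the unique maximizer between its ends. This proves the inequality. In the case of equality each $\bar z_i$ lies on the segment, so $z_i\in[p_{i-1},p_i]$. ∎

**Corollary 3.2.** *Every $\gamma\in\mathcal G$ has a neighbourhood $\mathcal N$ with the following property. If $\beta,\beta'\in\mathcal N$ start at the same point and end at $y\le y'$ respectively, then*
$$L(\beta')\ge L(\beta)+\tau(y,y').$$
*If $y=y'$, then $\beta=\beta'$.*

The last assertion recovers the local uniqueness of [GKOSS].

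*Proof.* Parametrize on $[0,1]$, and choose $N$ so that the partition $(i/N)$ is fine for $\gamma$. If $\mathcal N$ is small, this partition is fine for $\beta'$. Since $\ll$ is open, we can also arrange that
$$\beta'\big(\tfrac{i-1}N\big)\ll z_i:=\beta\big(\tfrac{i-1/2}N\big)\ll\beta'\big(\tfrac iN\big).$$
Apply Lemma 3.1 to $\beta'$, and use $\tau(z_N,y')\ge\tau(z_N,y)+\tau(y,y')$. This gives the inequality.

If $y=y'$, symmetry gives equality, so all $z_i$ lie on $\beta'$. Uniqueness in charts then gives $\beta=\beta'$. ∎

Let $\gamma_s$ be a continuous family in $\mathcal G$ from a fixed point to $c(s)$, where $c$ is $\le$-increasing. Corollary 3.2 shows that, for every sufficiently fine partition $s=s_0<\dots<s_m=s'$,

$$L(\gamma_{s'})\ge L(\gamma_s)+\sum_k\tau(c(s_{k-1}),c(s_k)).\tag{3.1}$$

## 4. Moving the endpoints

**Proposition 4.1.** *Assume (C). Let $\gamma\in\mathcal G$ run from $x$ to $y$ and have length $L$. Let $x_n\to x$ and $y_n\to y$.*

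1. *For large $n$ there are $\gamma_n\in\mathcal G$ from $x_n$ to $y_n$ with $\gamma_n\to\gamma$.*
2. *Suppose $x_n=x$ and $y\ll y_n$, and put $\varepsilon_n=L(\gamma_n)-L$. If $0<r<L$ and $\kappa>\operatorname{sn}r/\operatorname{sn}L$, then $\gamma(r)\ll\gamma_n(r+\kappa\varepsilon_n)$ for large $n$.*

By Corollary 3.2, any two sequences as in part 1 eventually coincide. So part 2 does not depend on how $\gamma_n$ is constructed.

*Proof.* Fix a fine partition, with $r=t_j$ for some $j$ in part 2. Put $\delta_i=t_i-t_{i-1}$.

**Step 1: a discrete Jacobi operator.** For $0<i<N$ define
$$(\Lambda v)_i=k_iv_i-\frac{v_{i-1}}{\operatorname{sn}\delta_i}-\frac{v_{i+1}}{\operatorname{sn}\delta_{i+1}},\qquad k_i=\frac{\operatorname{sn}(\delta_i+\delta_{i+1})}{\operatorname{sn}\delta_i\operatorname{sn}\delta_{i+1}}.$$
If $w''=Kw$, then $\Lambda$ annihilates the vector $w_i=w(t_i)$. Since $L<D$, some such $w$ is positive on $[0,L]$.

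Suppose $\Lambda v\le0$ and $v_0=v_N=0$. A positive maximum of $v_i/w_i$ would propagate to the neighbouring indices, and hence to the boundary. So $v\le0$.

Therefore $\Lambda$, with zero boundary values, is invertible, and $\Lambda^{-1}$ has nonnegative entries. Let $M$ be the sum of these entries. Fix $\eta\in(0,1)$ with $\eta M\le\frac12$. We write $|v|=\sum_i|v_i|$.

**Step 2: admissible chains.** Let $0<\rho<\min\delta_i$. Call $(z_0,\dots,z_N)$ *$\rho$-admissible* if:

- $d(z_0,x)<\rho$ and $d(z_N,y)<\rho$;
- $p_i\le z_i$ for $0<i<N$;
- $|\tau(z_{i-1},z_i)-\delta_i|<\rho$ for $1\le i\le N$.

As $\rho\to0$, admissible chains converge uniformly to $(p_0,\dots,p_N)$. To see this, take any sequence of admissible chains with $\rho\to0$ and use downward induction on $i$. Suppose $z_{i+1}\to p_{i+1}$, where $0<i<N$. We have $\tau(p_{i-1},z_i)\ge\delta_i$ and $\tau(z_i,z_{i+1})\to\delta_{i+1}$. Lemma 2.1 gives $z_i\to p_i$.

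**Step 3: a move.** Take an admissible chain and an index $0<i<N$. Use the notation of (2.1)–(2.3) for the comparison triangle of $z_{i-1}z_iz_{i+1}$, and put $h=\varphi\operatorname{sn}\ell_1$.

By Step 2, the sides tend to $(\delta_i,\delta_{i+1},\delta_i+\delta_{i+1})$ as $\rho\to0$, so $h\to0$. By (2.1) and (2.3), we can fix $\rho$ so small that always

$$\begin{gathered}\varphi\le\Big(\frac1{\operatorname{sn}\delta_i}+\eta\Big)h,\qquad\psi\le\Big(\frac1{\operatorname{sn}\delta_{i+1}}+\eta\Big)h,\\ \tilde\theta\ge(k_i-\eta)h,\qquad0\le\ell_3-\ell_1-\ell_2\le\eta h.\end{gathered}\tag{4.1}$$

The *move at $i$* replaces $z_i$ by the point $z_i'\in[z_{i-1},z_{i+1}]$ with
$$\tau(z_{i-1},z_i')=\ell_1+(1+\eta)h.$$
For small $\rho$ this point exists and is close to $p_i$. In particular it lies in each of the charts $U_l$ that contain $p_i$.

If $h=0$, the move changes nothing. Suppose $h>0$. For the comparison points $\bar z_i$ and $\bar z_i'$, the right side of (2.2) equals
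$$\tfrac12\big((1+\eta)^2-1\big)h^2+o(h^2).$$
After shrinking $\rho$, this is positive. Comparison gives $\tau(z_i,z_i')\ge\tau(\bar z_i,\bar z_i')>0$, so $z_i\ll z_i'$. By (2.2) and its dual, the comparison angles subtended by $z_i,z_i'$ at $z_{i-1}$ and $z_{i+1}$ are at most $\varphi$ and $\psi$ respectively.

Write $\theta_l=\theta(z_{l-1},z_l,z_{l+1})$ for $0<l<N$. The move has the following effects.

- The angle $\theta_i$ drops to $0$ from a value at least $\tilde\theta$.
- By Lemma 2.2, $\theta_{i-1}$ and $\theta_{i+1}$, where defined, increase by at most $\varphi$ and $\psi$ respectively.
- Each side length changes by at most $2h$.
- The total length increases by an amount in $[0,\eta h]$.

**Step 4: the total displacement.** Start from the chain $(x_n,p_1,\dots,p_{N-1},y_n)$. Let $\theta^0$ be its vector of turning angles. Only $\theta^0_1$ and $\theta^0_{N-1}$ can be nonzero. Lemma 2.2 with $b=\gamma(L-\delta_N/2)$ and $b'=y_n$ shows that $\theta^0_{N-1}\to0$ as $n\to\infty$. Dually, $\theta^0_1\to0$.

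Perform moves at $1,\dots,N-1$ cyclically. Consider any finite number of moves, each applied to an admissible chain. Let $H_i$ be the sum of the values of $h$ over the moves at $i$, and put $H_0=H_N=0$.

Turning angles are nonnegative. So the total decrease of $\theta_i$ is at most $\theta^0_i$ plus its total increase. By (4.1),
$$(\Lambda H)_i\le\theta^0_i+\eta|H|.$$
Apply $\Lambda^{-1}$ and sum over $i$. This gives $|H|\le M|\theta^0|+\eta M|H|$, and hence

$$|H|\le2M|\theta^0|,\qquad H_i\le(\Lambda^{-1}\theta^0)_i+2\eta M^2|\theta^0|.\tag{4.2}$$

So the side lengths of the resulting chain differ from the initial ones by at most $4M|\theta^0|$. Its vertices have moved only to the future. For large $n$ it is therefore again admissible.

By induction the process continues forever. All its chains are $\rho_n$-admissible, for some $\rho_n\to0$. The bounds (4.2) hold for the sums over all moves, which we now denote by $H_i$.

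**Step 5: the limit.** Each interior vertex moves monotonically inside $J(p_i,p_{i+1})$, so it converges by (C). The values of $h$ are summable, so the excess $\ell_3-\ell_1-\ell_2$ tends to $0$.

The limit chain therefore satisfies $z_i\in[z_{i-1},z_{i+1}]$ for $0<i<N$. Its segments form a local geodesic $\gamma_n$ from $x_n$ to $y_n$. By Step 2 and continuity of maximizers in charts, $\gamma_n\to\gamma$. This proves part 1.

**Step 6: part 2.** Now only $\theta^0_{N-1}$ can be nonzero. Put $e_n=\tau(p_{N-1},y_n)-\delta_N>0$. The initial chain has length $L+e_n$, so $e_n\le\varepsilon_n$.

Let $\omega$ be the comparison angle at $p_{N-1}$ of the triangle $p_{N-1}\,y\,y_n$. By (2.2),
$$\operatorname{sn}\delta_N\operatorname{sn}(\delta_N+e_n)(\cosh\omega-1)\le\operatorname{md}e_n.$$
With Lemma 2.2, this gives $\theta^0_{N-1}\le\omega\le(1+\eta)\varepsilon_n/\operatorname{sn}\delta_N$ for large $n$.

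Let $v_i=\operatorname{sn}t_i/\operatorname{sn}L$ for $i<N$, and $v_N=0$. Then $(\Lambda v)_{N-1}=1/\operatorname{sn}\delta_N$, and the other entries of $\Lambda v$ vanish. Hence $\Lambda^{-1}\theta^0\le(1+\eta)\varepsilon_nv$.

Let $r_n$ be the parameter of the $j$-th limit vertex on $\gamma_n$. It is the sum of the first $j$ side lengths. A move at $j$ adds $(1+\eta)h$ to this sum, a move at $i<j$ adds at most $\eta h$, and the other moves leave it unchanged. By (4.2),
$$r_n\le r+(1+\eta)H_j+\eta|H|\le r+\Big(\frac{\operatorname{sn}r}{\operatorname{sn}L}+M'\eta\Big)\varepsilon_n,$$
where $M'$ depends only on the partition.

Choose $\eta$ small enough at the outset that this gives $r_n<r+\kappa\varepsilon_n$. Then the limit vertex lies in the open set $I^-(\gamma_n(r+\kappa\varepsilon_n))$. So does $z_j$ after finitely many moves. Since $\gamma(r)\le z_j$, part 2 follows. ∎

By Corollary 3.2, $E$ is locally injective. Under (C), Proposition 4.1 shows that it is open, so **$E$ is a local homeomorphism**. We use two standard facts about lifts of paths through $E$. The first needs only local injectivity and the Hausdorff property.

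**(H1)** Two lifts of a path that agree at one parameter agree everywhere.

**(H2)** Suppose a path on $[0,1]$ has a lift $(\gamma_s)$. Suppose paths $P_n$ converge to it uniformly, and $\beta_n\to\gamma_0$ with $E(\beta_n)=P_n(0)$. Then for large $n$ the path $P_n$ has a lift starting at $\beta_n$, and the ends of these lifts converge to $\gamma_1$.

## 5. Limits of local geodesics

In this section we assume (C) and (R).

Suppose $\tau(x,y)<D$, and let $z_n$ be an increasing sequence in $J(x,y)$ with limit $z$. Applying (C) to $J(z_n,y)$ gives $z_n\le z$. Applying it to $J(x,w)$ gives $z\le w$ for every upper bound $w\in J(x,y)$. So termwise inequalities between increasing sequences in $J(x,y)$ pass to the limit. The same holds for decreasing sequences.

**Lemma 5.1.** *Let $\tau(x,y)<D$, and let $\gamma_n\in\mathcal G$ lie in $J(x,y)$, with $L(\gamma_n)\to L>0$. Let $Q\subset(0,L)$ be dense. Suppose that for each $r\in Q$ there are $r_n\to r$ such that $\gamma_n(r_n)$ converges to a point $z(r)\in J(x,y)$. Suppose also that $z$ is $\le$-increasing on $Q$. Then $\gamma_n$ converges in $\mathcal G$.*

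*Proof.* Fix $t\in(0,L]$ and a strictly increasing sequence $r^k\to t$ in $Q$. By (C), $z(r^k)$ converges to some point $p$. We claim that $\gamma_n(t_n)\to p$ whenever $t_n\to t$.

Let $V\ni p$ be a chart in which (R) holds. For large $k<l$, the piece of $\gamma_n$ between $r^k_n$ and $r^l_n$ is eventually a maximizer in $V$. Hence $\tau(z(r^k),z(r^l))=r^l-r^k$. Fix such a $k$, and put $a=z(r^k)$ and $a_n=\gamma_n(r_n^k)$. Then $\tau(a,p)=t-r^k>0$.

A diagonal choice gives $t_n'<t_n$ with $t_n'\to t$ and $p_n:=\gamma_n(t_n')\to p$.

Suppose $d(\gamma_n(t_n),p)\ge\eta>0$ along a subsequence. We may assume that the closed $\eta$-ball about $p$ lies in $V$. Let $q_n$ be the first point of $\gamma_n$ after $p_n$ with $d(q_n,p)=\eta$. Then $a_n,p_n,q_n$ lie on a maximizer in $V$, and $\tau(p_n,q_n)\le t_n-t_n'\to0$. This contradicts (R) and proves the claim.

The dual argument treats $t=0$. So for every $t\in[0,L]$ there is a point $\gamma(t)$ such that $\gamma_n(t_n)\to\gamma(t)$ whenever $t_n\to t$. This implies that $\gamma$ is continuous and that the convergence is uniform. By continuity of $\tau$ in charts, $\gamma$ is a local geodesic. Its length is $L\le\tau(x,y)<D$. ∎

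Let $g$ be a primitive of $1/\operatorname{sn}$ on $(0,D)$. It is increasing, and $g(0+)=-\infty$. For $\gamma\in\mathcal G$ and $u>0$, define
$$\gamma\langle u\rangle=\gamma(r),\qquad\text{where }g(r)=g(L(\gamma))-u.$$

**Lemma 5.2.** *Let $c$ be a timelike curve, and let $\gamma_s$ be a continuous family in $\mathcal G$ from $x$ to $c(s)$. If $s<s'$ and $u>u'>0$, then $\gamma_s\langle u\rangle\ll\gamma_{s'}\langle u'\rangle$.*

*Proof.* By (3.1), $L_t=L(\gamma_t)$ is strictly increasing. For $t\in[s,s']$, let $u_t$ be the affine function of $g(L_t)$ that runs from $u$ to $u'$. Its slope is $-k$ for some $k>0$.

Put $q(t)=\gamma_t\langle u_t\rangle=\gamma_t(r_t)$. The curve $q$ is continuous. The parameter $r_t$ is a smooth function of $L_t$, with derivative $(1+k)\operatorname{sn}r_t/\operatorname{sn}L_t$. By Proposition 4.1(2), for each $t<s'$ we have $q(t)\ll q(t')$ for all $t'>t$ sufficiently near $t$.

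Let $t_1<t_2$ be such that $q([t_1,t_2])$ lies in a chart. The continuous function $\tau(q(t_1),q(\cdot))$ has a positive maximum on $[t_1,t_2]$. By the previous paragraph, this maximum can occur only at $t_2$. So $q(t_1)\ll q(t_2)$. Transitivity gives $q(s)\ll q(s')$. ∎

**Lemma 5.3.** *Let $c:[0,1]\to X$ be timelike, with $\tau(x,c(1))<D$. Let $(\gamma_s)_{0<s<1}$ be a lift of $s\mapsto(x,c(s))$. Then the lift extends to $s=1$. If $\inf_sL(\gamma_s)>0$, it also extends to $s=0$. The time-dual statement also holds.*

*Proof.* Let $s_n\uparrow1$. The lengths $L(\gamma_{s_n})$ increase to some $L\le\tau(x,c(1))<D$. For $r\in(0,L)$ put $u=g(L)-g(r)$.

By Lemma 5.2, the points $\gamma_{s_n}\langle(1+1/n)u\rangle$ form an increasing sequence in $J(x,c(1))$. Their parameters tend to $r$. By (C) they converge to a point $z(r)$, and $z$ is $\le$-increasing by the remark at the start of this section. By Lemma 5.1, $\gamma_{s_n}$ converges to some $\gamma\in\mathcal G$.

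The local lift through $\gamma$ agrees with the given lift at $s_n$ for large $n$. By (H1), it extends the given lift.

For $s_n\downarrow0$, the lengths decrease to a positive limit $L$. Argue in the same way with the decreasing sequences $\gamma_{s_n}\langle(1-1/n)u\rangle$, $n\ge2$. All our hypotheses are invariant under time reversal, so the dual statement follows. ∎

## 6. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Let $c:[0,1]\to X$ be a timelike curve from $x$ to $y$. For small $s>0$ put $\gamma_s=[x,c(s)]$. Since $E$ is a local homeomorphism, Lemma 5.3 and (H1) extend this family uniquely to a lift on $(0,1]$. Define $\Gamma(c)=\gamma_1$. It has four properties.

- The curves "$\gamma_s$ followed by $c|_{[s,1]}$" form a timelike homotopy from $c$ to $\Gamma(c)$. Continuity at $s=0$ follows from causal convexity of charts.
- By (3.1), $L(\Gamma(c))\ge L_\tau(c)$.
- If $c$ is a local geodesic, then $\gamma_s=c|_{[0,s]}$ by (H1). So $\Gamma(c)=c$.
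- $\Gamma$ is locally constant in the uniform topology.

For the last property, let $c_n\to c$ and fix a small $s_0>0$. Then $[x,c_n(s_0)]\to[x,c(s_0)]$. By (H2), $\Gamma(c_n)\to\Gamma(c)$. Local injectivity of $E$ gives $\Gamma(c_n)=\Gamma(c)$ for large $n$.

Thus $\Gamma$ is constant on each timelike homotopy class. Its value is the only local geodesic in the class, and no curve in the class is longer. ∎

Under (I), the supremum defining $\tau(x,y)\in(0,D)$ can be taken over timelike curves. Indeed, take a causal curve of positive length and inscribe a chain in it, with consecutive points in charts. The sum of the time separations along the chain is at least the length of the curve.

Suppose $z_{i-1}\ll z_i$ and $\tau(z_i,z_{i+1})=0$. Slide $z_i$ slightly back along $[z_{i-1},z_i]$. Both links become timelike, and the sum does not decrease. Repeating this step and its dual makes every link timelike. Now join consecutive points by maximizers.

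The next proposition uses neither (C) nor (R). It removes uniqueness and maximality of the chosen geodesics from the hypotheses of the Patchwork Theorem.

**Proposition 6.1.** *Assume (S) and (I). Suppose a continuous map $G:\{0<\tau<D\}\to\mathcal G$ assigns to each pair a local geodesic joining it. Then $G(x,y)$ is the only local geodesic from $x$ to $y$, and it is a maximizer. If also $\tau$ is continuous at every pair where it vanishes, then $X$ is globally CBA($K$).*

*Proof.* Let $c$ be a timelike curve from $x$ to $y$. The family $G(x,c(s))$ is a lift that equals $[x,c(s)]$ for small $s$. By (3.1), $L(G(x,y))\ge L_\tau(c)$. So $L(G(x,y))=\tau(x,y)$ by (I). In particular, $\tau$ is continuous on $\{0<\tau<D\}$.

If $c$ is a local geodesic, (H1) gives $c=G(x,y)$. By regularity, every maximizer from $x$ to $y$ is a local geodesic. So maximizers are unique, and the last assertion follows from the Patchwork Theorem. ∎

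**Proof of Theorem 2.** By (I), each pair with $0<\tau<D$ is joined by a timelike curve. So (b)$\Leftrightarrow$(c) follows from Theorem 1. The implication (b)$\Rightarrow$(d) is trivial.

*(a)$\Rightarrow$(b).* Choose $x^-\ll x$ and $y^+\gg y$ with $\tau(x^-,y^+)<D$. Then $I(x^-,y^+)$ is a chart containing $x$ and $y$.

*(b)$\Rightarrow$(a).* The local homeomorphism $E$ is bijective over the open set $\{0<\tau<D\}$. So its inverse $G$ is continuous there. By Proposition 6.1, $L\circ G=\tau$, and it remains to prove that $\tau$ is continuous where it vanishes.

Suppose $\tau(x,y)=0$, while $(x_n,y_n)\to(x,y)$ and $\tau(x_n,y_n)\ge\varepsilon>0$. Choose timelike curves $c^-$ from $x^-$ to $x$ and $c^+$ from $y$ to $y^+$, with $\tau(x^-,y^+)<D$.

Let $x'\ne x$ lie on $c^-$, and let $y'\ne y$ lie on $c^+$. For large $n$ we have $x'\ll x_n\ll y_n\ll y'$. Hence $\varepsilon\le\tau(x',y')<D$.

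Apply Lemma 5.3 to $G(x',y')$ as $y'\to y$ along $c^+$. This gives $\tau(x',y)\ge\varepsilon$. Now apply the dual lemma to $G(x',y)$ as $x'\to x$ along $c^-$. This gives $\tau(x,y)\ge\varepsilon$, a contradiction.

*(d)$\Rightarrow$(b).* Existence follows from Theorem 1. Suppose $\alpha\ne\beta$ are local geodesics from $x$ to $y$, with $\tau(x,y)<D$.

Lift $s\mapsto(x,\alpha(s))$ backwards from $\beta$. This gives a family $\beta_s$ on a maximal interval $(s_0,L(\alpha)]$. By (H1), $\beta_s\ne\alpha|_{[0,s]}$ throughout. Uniqueness in charts therefore forces $s_0>0$. The lift does not extend to $s_0$, so $\inf_sL(\beta_s)=0$ by Lemma 5.3.

Choose $s$ with $L(\beta_s)<\varepsilon$. Repeat the argument with $(\beta_s,\alpha|_{[0,s]})$ in place of $(\alpha,\beta)$. It produces an initial piece of $\beta_s$ and a different local geodesic with the same endpoints, both shorter than $\varepsilon$. This contradicts (d). ∎

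## 7. The globally hyperbolic case

**Proof of Theorem 3.** We use the following standard properties of globally hyperbolic Lorentzian length spaces; see [KS, Section 3] and [ACS].

- They are strongly causal and non-timelike locally isolating.
- The relation $\le$ is a closed partial order with compact diamonds.
- The function $\tau$ is finite and continuous.
- Distinct causally related points are joined by maximizers.
- Causal curves in a compact set have uniformly bounded $d$-length.

So (S) and (I) hold, and (R) holds by Lemma 2.3. Any two accumulation points $z,z'$ of a monotone sequence in a diamond satisfy $z\le z'\le z$. This gives (C). Thus Theorem 2 applies.

*(b)$\Rightarrow$(e).* Timelike maximizers are local geodesics.

*(e)$\Rightarrow$(f).* First, maximizers of length in $(0,\varepsilon)$ depend continuously on their endpoints. Let $(x_n,y_n)\to(x,y)$ with $0<\tau(x,y)<\varepsilon$. Let $z_n$ lie at fraction $t_n\to t$ of the maximizer from $x_n$ to $y_n$. The points $z_n$ eventually stay in a compact diamond. Any accumulation point $z$ satisfies
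$$x\le z\le y,\qquad\tau(x,z)=t\,\tau(x,y),\qquad\tau(z,y)=(1-t)\,\tau(x,y).$$
By uniqueness and regularity, $z$ is the point at fraction $t$ of the maximizer from $x$ to $y$.

Now every compact subset of $I(x,y)$ lies in $I^+(x')$ for some $x'\in I(x,y)$ near $x$. It contracts to $x'$ along maximizers, which stay in $I(x,y)$. Hence $I(x,y)$ is simply connected.

*(f)$\Rightarrow$(g).* Suppose $\tau(x,y)=0$ and $J(x,y)\setminus\{x,y\}=A\sqcup B$, with both parts nonempty and relatively closed. Choose a continuous $f:J(x,y)\to[0,1]$ with $f(x)=0$ and $f(y)=1$. Define $F=e^{i\pi f}$ on $A\cup\{x,y\}$ and $F=e^{-i\pi f}$ on $B\cup\{x,y\}$. This function is continuous.

A causal curve from $x$ to $y$ through a point of $A$ stays in $A\cup\{x,y\}$, and likewise for $B$. One curve of each kind gives a loop on which $F$ has winding number one.

By Tietze's theorem, $F$ extends to a continuous map from a neighbourhood of $J(x,y)$ to $\mathbb C\setminus\{0\}$. Take $x^-\ll x$ and $y^+\gg y$ close to $x$ and $y$. By compactness of diamonds and closedness of $\le$, that neighbourhood contains $I(x^-,y^+)$. Also $\tau(x^-,y^+)<\varepsilon$. The loop lies in $I(x^-,y^+)$ and is not contractible there, contradicting (f).

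*(g)$\Rightarrow$(b).* Suppose $\alpha\ne\beta$ are local geodesics from $x$ to $y$, with $\tau(x,y)<D$.

**Step 1: move the base point.** Take $o\ll x$ close to $x$, with $\tau(o,y)<D$. Lift $s\mapsto(o,\alpha(s))$, starting from $[o,x]$. On a fixed small interval $[0,s_0]$ the lift is $[o,\alpha(s)]$. By (H2) on the remaining interval, the whole lift exists for $o$ near $x$, and its end tends to $\alpha$ as $o\to x$. The same holds for $\beta$. Fix $o$ so close to $x$ that the two ends differ.

**Step 2: lift causal curves.** Let $Z$ be the set of $\gamma\in\mathcal G$ that start at $o$, end in $J(x,y)$, and have length at least $\tau(o,x)$. Write $e(\gamma)$ for the final point. A diagonal argument and Lemma 5.1 show that $Z$ is compact.

Every causal curve in $J(x,y)$ starting at $e(\gamma)$ lifts to $Z$, starting from $\gamma$. Indeed, by (3.1) a partial lift stays in the compact set $Z$, so it can be continued.

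Write $\gamma\preceq\gamma'$ if the lift of some causal or constant curve leads from $\gamma$ to $\gamma'$. This relation is closed. To see this, note that causal curves in $J(x,y)$ have uniformly Lipschitz parametrizations, and apply the Arzelà–Ascoli theorem and (H2).

**Step 3: a minimal pair.** Let $\mathcal F$ be the set of pairs $(e(\gamma),e(\gamma_1))$, where
$$\gamma\preceq\gamma_1,\qquad\gamma\preceq\gamma_2,\qquad e(\gamma_1)=e(\gamma_2),\qquad\gamma_1\ne\gamma_2.$$
It is nonempty by Step 1. It is compact, because $\preceq$ is closed and $e$ is locally injective on $Z$.

Order these pairs by inclusion of their causal diamonds. This is a closed partial order on a compact set. By Zorn's lemma, $\mathcal F$ has a minimal element $(a,b)$. Let $\gamma\in Z$, with $e(\gamma)=a$, witness that $(a,b)\in\mathcal F$. We have $a\ne b$, because $\le$ is antisymmetric.

**Step 4: disconnect its diamond.** The fibres of $e$ are compact and discrete, hence finite. Let $\gamma_1,\dots,\gamma_m$ be all elements over $b$ with $\gamma\preceq\gamma_k$. Here $m\ge2$. Put
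$$A_k=\{e(\zeta):\gamma\preceq\zeta\preceq\gamma_k\}.$$
These compact sets cover $J(a,b)$, and each contains a causal curve from $a$ to $b$.

Suppose $z\in A_k\cap A_l$ with $z\ne a,b$, witnessed by $\zeta_k$ and $\zeta_l$. By minimality, $(a,z)\notin\mathcal F$, so $\zeta_k=\zeta_l$. Also $(z,b)\notin\mathcal F$, so $k=l$. Therefore the sets $A_k\setminus\{a,b\}$ disconnect $J(a,b)\setminus\{a,b\}$. By (g), we must have $a\ll b$.

For $k=1,2$, choose $z_k\in A_k\setminus\{a\}$ so close to $a$ that $z_k\ll b$. Then choose $w\ll b$ so close to $b$ that $z_1,z_2\ll w$. Maximizers from $z_1$ and $z_2$ to $w$ connect $A_1$ to $A_2$ inside $J(a,b)\setminus\{a,b\}$. This is a contradiction. ∎

**Corollary 7.1.** *Let $M$ be a smooth globally hyperbolic spacetime of signature $(-,+,\dots,+)$ whose timelike sectional curvatures are at least $K$. Then $M$ is globally CBA($K$) if and only if no pair with $\tau(x,y)=0$ is joined by two distinct future-directed null geodesics.*

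*Proof.* By [BKOR, Theorems 3.1 and 3.2], the curvature assumption is equivalent to local CBA($K$). Suppose $x\le y$, $x\neq y$ and $\tau(x,y)=0$. Then $J(x,y)$ is the union of the null geodesics from $x$ to $y$. These meet only at their ends, since a corner would give $\tau(x,y)>0$.

Letting timelike planes degenerate gives $\langle R(w,k)k,w\rangle\le0$ for null $k$ and $w\perp k$. So null geodesics have no conjugate points. The compact set of null geodesics from $x$ to $y$ is therefore discrete, hence finite. Thus (g) says exactly that there is only one. ∎

## 8. Examples

**Spaces that are not locally compact.** Let $Y$ be any complete, geodesic, locally CAT(0) space. The Lorentzian product $\mathbb R\times Y$ is locally CBA(0) by [AGKS, Corollary 5.4], and it satisfies (S) and (I).

Bounded monotone sequences are Cauchy, so (C) holds. Along a timelike maximizer, the ratio of coordinate time to proper time is constant. In the situation of (R), these ratios converge to the ratio for the pair $a\ll p$, so (R) holds. Thus Theorems 1 and 2 apply, although the product is globally hyperbolic only if $Y$ is locally compact.

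For smooth spacetimes, order completeness of all diamonds is equivalent to global hyperbolicity [M]. The removal of compactness therefore concerns singular or infinite-dimensional spaces.

**The bound $\tau<D$ is sharp.** For $K<0$, the plane $\mathbb L^2(K)$ satisfies (S), (C) and (R). Its conjugate points at time separation $D$ are joined by a continuum of timelike homotopic geodesics.

**Condition (C) cannot be dropped.** Minkowski space with one point removed satisfies (S), (R), (I) and (d). It does not satisfy (a) or (b).

**Simple connectivity of $X$ cannot replace (f).** Let $(\Sigma,h)$ be a 2-sphere with Gauss curvature $K_h\le1$ and injectivity radius less than $\pi$. Two large spheres joined by a thin neck give such a surface. Consider $\mathbb R\times\Sigma$ with the metric $-dt^2+\cosh^2(t)\,h$. It is globally hyperbolic and simply connected. Its timelike sectional curvatures have the form
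$$\cosh^2\chi-\sinh^2\chi\;\frac{K_h+\sinh^2t}{\cosh^2t}\ \ge\ 1.$$

This spacetime is conformal to the Lorentzian product $(-\pi/2,\pi/2)\times\Sigma$. Since $\Sigma$ has no conjugate points before distance $\pi$, two of its points are joined by two minimizing geodesics of length less than $\pi$. These give two null geodesics between a pair with $\tau=0$. So the spacetime is locally CBA(1), but by Corollary 7.1 it is not globally CBA(1).

## References

- **[AB]** S. Alexander, R. Bishop, *The Hadamard–Cartan theorem in locally convex metric spaces*, Enseign. Math. 36 (1990).
- **[ACS]** L. Aké Hau, A. Cabrera Pacheco, D. Solis, *On the causal hierarchy of Lorentzian length spaces*, Class. Quantum Grav. 37 (2020).
- **[AGKS]** S. Alexander, M. Graf, M. Kunzinger, C. Sämann, *Generalized cones as Lorentzian length spaces: causality, curvature, and singularity theorems*, Comm. Anal. Geom. 31 (2023).
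- **[B+]** T. Beran, M. Braun, M. Calisti, N. Gigli, R. McCann, A. Ohanyan, F. Rott, C. Sämann, *A nonlinear d'Alembert comparison theorem and causal differential calculus on metric measure spacetimes*, arXiv:2408.15968.
- **[BEE]** J. Beem, P. Ehrlich, K. Easley, *Global Lorentzian Geometry*, 2nd ed., Marcel Dekker, 1996.
- **[BKOR]** T. Beran, M. Kunzinger, A. Ohanyan, F. Rott, *The equivalence of smooth and synthetic notions of timelike sectional curvature bounds*, arXiv:2403.18077.
- **[BNR]** T. Beran, L. Napper, F. Rott, *Alexandrov's Patchwork and the Bonnet–Myers Theorem for Lorentzian length spaces*, arXiv:2302.11615.
- **[BS]** T. Beran, C. Sämann, *Hyperbolic angles in Lorentzian length spaces and timelike curvature bounds*, J. London Math. Soc. 107 (2023).
- **[EG]** D. Erös, S. Gieger, *A synthetic Lorentzian Cartan–Hadamard theorem*, arXiv:2506.22197.
- **[GKOSS]** J. Grant, M. Kunzinger, A. Ohanyan, Y. Schinnerl, R. Steinbauer, *Timelike conjugate points in Lorentzian length spaces*, arXiv:2509.12855.
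- **[KS]** M. Kunzinger, C. Sämann, *Lorentzian length spaces*, Ann. Global Anal. Geom. 54 (2018).
- **[M]** E. Minguzzi, *Global hyperbolicity meets order completeness*, arXiv:2608.03476.
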